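\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\one{\mathbf{1}}

\begin{document}

\title{Intersecting matroids deterministically in few rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:intro}

The subject of this paper is the parallel complexity of matroid
intersection. We show that the problem, with or without weights, can be
solved exactly and without randomness in roughly $\sqrt n$ rounds of
rank queries, where $n$ is the size of the ground set.

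\subsection{Statement of the problems}
Let $M_1$ and $M_2$ be matroids on a set $E$ of $n\geq 2$ elements, and
let $r$ be the largest size of a common independent set. The matroids
are accessible only through an oracle. A \emph{rank query} returns the
rank of a given set; an \emph{independence query} only tells whether
the set is independent. Queries are asked in \emph{rounds}, and those of
one round may depend only on the answers received in earlier rounds.

\begin{problem}
\label{problem:main}
\emph{(Intersection in few rounds)}
Given integer weights $w(e)$, $e\in E$, of absolute value at most
$W\geq 1$, find a common independent set of maximum weight by a
deterministic algorithm that asks polynomially many queries per round
and uses as few rounds as possible.
\end{problem}

Augmenting paths solve this problem in $O(r)$ rounds. In the unweighted
case, Blikstad~\cite{Bl} obtained the first sublinear bounds:
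$O(n^{3/4})$ rounds of rank queries, and $O(n^{7/8})$ rounds of
independence queries. The best deterministic bounds we know of are due
to Blikstad and Tu~\cite{BT}, and allow weights. Up to factors
logarithmic in $n$ and~$W$, they are
\begin{equation}
\label{eq:old}
(nr)^{1/3}\ \text{(rank)},\qquad
n^{1/3}r^{1/2}\ \text{(independence)}.
\end{equation}
In the other direction, Chakrabarty, Chen, and Khanna~\cite{CCK} proved
that $\Omega((n/\log n)^{1/3})$ rounds of rank queries are necessary,
even with randomness.

Convex optimization offers a natural way to attack
Problem~\ref{problem:main}; see \cite[Section~7]{CLSSW}. Its output,
however, is fractional, and it is pointed out in~\cite{BT} that no
efficient parallel procedure was available for making it integral. This
leads to our second problem.

\begin{problem}
\label{problem:rounding}
\emph{(Rounding)}
Given two nearby points in the base polytopes of $M_1$ and~$M_2$, find
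in few rounds a base of $M_1$ and a base of $M_2$ that nearly coincide.
\end{problem}

\subsection{Outline of the results}
Our main result (Theorem~\ref{th:main} and Corollary~\ref{cor:main})
replaces (\ref{eq:old}), for every fixed $\delta>0$, by
\begin{equation}
\label{eq:new}
n^{\delta}(nr)^{1/4}\ \text{(rank)},\qquad
n^{1/4+\delta}r^{1/2}\ \text{(independence)}.
\end{equation}
In terms of $n$ alone, the exponents drop from $2/3$ to $1/2+\delta$,
and from $5/6$ to $3/4+\delta$. With quasi-polynomially many queries,
the factor $n^\delta$ becomes polylogarithmic.

Section~\ref{sec:example} shows the rounding mechanism on four
elements, and Section~\ref{sec:prelim} collects the background.

In Section~\ref{sec:smoothing}, we average the greedy algorithm over a
family of perturbations of the weights that has \emph{constant
dimension}. Such a family produces only polynomially many orderings
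of~$E$, so the average can be computed exactly in one round. It is
nevertheless a Lipschitz function of the weights, with a small constant
(Proposition~\ref{prop:lipschitz}).

In Section~\ref{sec:splitting}, we use this to split a given weight
vector between the two matroids so that the two optimal faces of the
base polytopes nearly meet (Proposition~\ref{prop:split}). These faces
are known exactly, which makes it possible to iterate.

Section~\ref{sec:rounding} deals with Problem~\ref{problem:rounding}.
After logarithmically many iterations, both matroids break into direct
summands whose incidence graph is a forest, and rounding on a forest
takes two rounds. The result is Theorem~\ref{th:rounding}. The complete
algorithm is assembled in Section~\ref{sec:algorithm}.

\subsection{Comments}
We do not determine the optimal exponent in Problem~\ref{problem:main}.
For rank queries, it is now confined to the interval $[1/3,1/2]$.

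As in the lower bounds of~\cite{CCK,KUW}, only queries are counted.
Computation between rounds is unrestricted, and includes exact
calculations with real numbers. We make no claim about running time,
whereas the algorithms of~\cite{BT} are also computationally efficient.

For independence queries, the method of~\cite{BT} can be sped up by a
randomized algorithm for finding a base, such as that of~\cite{KPS}. If
the latter takes $t$ rounds, one gets about $n^{2/3}t^{1/3}$ rounds.
Since $t$ is at least $n^{1/3}$ up to logarithms~\cite{KUW}, this cannot
bring the exponent below $7/9$, which is larger than~$3/4$.

\medskip

Several ingredients come from earlier work. Smoothing followed by
acceleration is due to Nesterov~\cite{Nes}, and was carried out with
random perturbations by Duchi, Bartlett, and Wainwright~\cite{DBW}.
Adamczyk, Ueltzen, and Vondr\'ak~\cite{AUV} attach nearly orthogonal
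vectors of logarithmic dimension to the elements of a ground set in
order to derandomize submodular maximization; this is the closest
precedent we know for Section~\ref{sec:smoothing}. Weight splitting goes
back to Frank~\cite{Fr}, and was combined with scaling in~\cite{FuZ,SI}.
The idea of doubling the girth by a choice of weights, together with
Lemma~\ref{lem:cycles}, is due to Fenner, Gurjar, and
Thierauf~\cite{FGT}. It was adapted to matroid intersection by Gurjar
and Thierauf~\cite{GT}, and used by Ghosh, Gurjar, and Raj~\cite{GGR} to
reduce search to exact weighted decision. Here it has to work with faces
that need not intersect.

\section{Example: $n=4$}
\label{sec:example}

Let $E=\{1,2,3,4\}$. A base of $M_1$ picks one element from each of the
blocks $12$ and~$34$; a base of $M_2$ picks one from each of the blocks
$14$ and~$23$. The common bases are $\{1,3\}$ and $\{2,4\}$. The point
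$(\frac12,\frac12,\frac12,\frac12)$ lies in both base polytopes, but
gives no preference to either.

View the four blocks as vertices, and each element as an edge joining
the two blocks that contain it. The resulting graph is a $4$-cycle.
Take $c=(1,0,0,0)$. The alternating sum of $c$ along the cycle is not
zero, so $c$ cannot be written as $v_1+v_2$ with each $v_i$ constant on
the blocks of~$M_i$. Thus every splitting of $c$ breaks some block.

For instance, let $v_1=c$ and $v_2=0$, and keep only the bases of $M_i$
of largest $v_i$-weight. The block $12$ falls apart, and the graph
becomes the path
\[
\boxed{1}\ \overset{1}{\text{------}}\
\boxed{14}\ \overset{4}{\text{------}}\
\boxed{34}\ \overset{3}{\text{------}}\
\boxed{23}\ \overset{2}{\text{------}}\ \boxed{2}\ .
\]
The points of the two remaining faces have the form
\[
p_1=(1,\,0,\,s,\,1-s),\qquad p_2=(t,\,1-t',\,t',\,1-t).
\]
If $\|p_1-p_2\|_1\leq\beta$, then $s,t,t'\geq 1-\beta$. So on the path,
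two points that are close to each other are also close to a common base.
Lemma~\ref{lem:forest} is the general form of this observation.

\section{Preliminaries}
\label{sec:prelim}

The facts about matroids quoted without proof can be found in
\cite[Chapters~39--41]{Sch}. Logarithms are binary. For $S\subset E$, we
write $\one_S$ for its indicator vector, and set $u(S)=\sum_{e\in S}u(e)$
for $u\in\RR^E$. Until the proof of Theorem~\ref{th:main}, the matroids
denoted $M$, $N$, $M_i$, $N_i$ all have ground set $E$ and the same rank
$r\geq 1$.

\subsection{Base polytopes}
Let $M$ have rank function~$\rho$. Its \emph{base polytope} $P(M)$ is
the convex hull of the vectors $\one_B$, where $B$ is a base. Every
$p\in P(M)$ satisfies $p(S)\leq\rho(S)$, with equality when $S$ is the
ground set of a direct summand. Let
\[
h(u)=\max_{p\in P(M)}\langle u,p\rangle .
\]
A base $B$ is \emph{$u$-optimal} if $u(B)=h(u)$. This holds if and only
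if $u(e)\geq u(f)$ whenever $e\in B$, $f\notin B$, and $B-e+f$ is a base.

Call $u$ \emph{generic} if its coordinates are distinct. The $u$-optimal
base $B(u)$ is then unique, and is given by the greedy rule: $e\in B(u)$
if and only if $e$ is not spanned by $\{f: u(f)>u(e)\}$. It is found by
one round of $n$ rank queries. The rule has the following immediate
consequence.

\begin{lemma}
\label{lem:monotone}
Let $u$ and $u'$ be generic, and suppose $u'(f)-u'(e)\leq u(f)-u(e)$ for
all~$f$. If $e\in B(u)$, then $e\in B(u')$.
\end{lemma}

\subsection{Faces and decompositions}
\label{sec:faces}
For any $v\in\RR^E$, the $v$-optimal bases of $M$ are the bases of a
matroid~$M^v$. Explicitly,
\begin{equation}
\label{eq:face}
M^v=\bigoplus_t\,(M/\{v>t\})|\{v=t\},
\end{equation}
where $t$ runs over the values of~$v$.

\begin{definition}
A \emph{decomposition} of $M$ is a partition $\Pi$ of $E$ into nonempty
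\emph{blocks}, together with a set $Z_X\subset E-X$ for each block~$X$,
such that every base of
\[
N=\bigoplus_{X\in\Pi}(M/Z_X)|X
\]
is a base of~$M$. We denote it by $(N,\Pi)$.
\end{definition}

A rank query to $N$ amounts to at most $2n$ simultaneous rank queries
to~$M$. The trivial decomposition is $(M,\{E\})$. Given $(N,\Pi)$ and
$v\in\RR^E$, apply (\ref{eq:face}) to each summand. This yields, without
any queries, a decomposition $(N^v,\Pi^v)$: its blocks are the nonempty
sets $X\cap\{v=t\}$, and the corresponding contracted sets are
$Z_X\cup(X\cap\{v>t\})$. Note that $v$ is constant on each block
of~$\Pi^v$.

\subsection{Pairs of matroids}
Edmonds' intersection theorem states that for two matroids on a set $H$,
with rank functions $\rho_1$ and~$\rho_2$, the largest size of a common
independent set is
\begin{equation}
\label{eq:edmonds}
\min_{S\subset H}\bigl(\rho_1(S)+\rho_2(H-S)\bigr).
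\end{equation}
We also need the classical augmentation step for a pair of optimal bases
(cf.~\cite{BCG,Fr}). We include its proof in order to exhibit the queries
involved.

\begin{lemma}
\label{lem:augment}
Suppose that $M_1$ and $M_2$ have a common base. Let $B_i$ be a
$v_i$-optimal base of~$M_i$, with $B_1\neq B_2$. In one round of
$O(n^2)$ independence queries, one can find vectors $v_i'$ and
$v_i'$-optimal bases $B_i'$ of $M_i$ such that $v_1'+v_2'=v_1+v_2$ and
$|B_1'-B_2'|=|B_1-B_2|-1$.
\end{lemma}

\begin{proof}
Query all sets $B_i-e+f$ with $e\in B_i$ and $f\notin B_i$. Form a
digraph on $E$ with arcs of two kinds:

\smallskip\noindent
(1) an arc $e\to f$ of length $v_1(e)-v_1(f)$ if $B_1-e+f$ is a base
of~$M_1$;

\noindent
(2) an arc $f\to e$ of length $v_2(e)-v_2(f)$ if $B_2-e+f$ is a base
of~$M_2$.

\smallskip\noindent
All lengths are nonnegative. Let $R$ be the set reachable from
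$B_1-B_2$. As no arc leaves~$R$, we have $\rho_1(E-R)=|B_1-R|$ and
$\rho_2(R)=|B_2\cap R|$. If $R$ missed $B_2-B_1$, these two numbers
would add up to less than~$r$, and there would be no common base. So the
distance $D$ from $B_1-B_2$ to $B_2-B_1$ is finite.

Let $x(e)$ be the smaller of $D$ and the distance from $B_1-B_2$ to~$e$.
Put $v_1'=v_1+x$ and $v_2'=v_2-x$. This adds $x(a)-x(a')$ to the length
of each arc $a\to a'$. The new lengths are nonnegative, so $B_i$ is
$v_i'$-optimal; and some path from $B_1-B_2$ to $B_2-B_1$ now has length
zero. Choose such a path with the fewest arcs, say from $s$ to~$t$, and
obtain $B_i'$ from $B_i$ by making all the exchanges of kind~$(i)$ on it.

The arcs of one kind on the path are pairwise disjoint. The arcs of
kind~$(i)$ and length zero are precisely the exchanges at $B_i$ in the
matroid~$M_i^{v_i'}$. Since the path has no shortcut of length zero, the
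exchanges made form the only perfect matching between $B_i-B_i'$ and
$B_i'-B_i$ in the exchange graph of that matroid. A set obtained from a
base by such a unique matching is again a base
\cite[Theorem~39.13]{Sch}, so $B_i'$ is $v_i'$-optimal. Finally, each arc
$a\to a'$ changes $\one_{B_1}-\one_{B_2}$ by $\one_{a'}-\one_a$. The
total change is $\one_t-\one_s$, as required.
\end{proof}

\subsection{The accelerated gradient method}
We use Nesterov's method in the following form; see
\cite[Theorem~3.18]{Bu}.

\begin{theorem}
\label{th:nesterov}
Let $\Phi:\RR^E\to\RR$ be $\mu$-strongly convex, with an $L$-Lipschitz
gradient in the Euclidean norm. Let $x^*$ be its minimizer, and
$\kappa=L/\mu$. Using $t$ evaluations of $\nabla\Phi$, one can
deterministically find a point $x$ with
\[
\Phi(x)-\Phi(x^*)\leq\tfrac12(L+\mu)\,\|x^*\|_2^2\,
\exp(-t/\sqrt\kappa).
\]
\end{theorem}

The left-hand side is at least $\frac\mu2\|x-x^*\|_2^2$. Hence
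$t=\lceil 3\sqrt\kappa\,\ln(\kappa+1)\rceil$ evaluations give
\begin{equation}
\label{eq:distance}
\|x-x^*\|_2\leq\|x^*\|_2/\kappa .
\end{equation}

\section{Smoothing the greedy algorithm}
\label{sec:smoothing}

From here on, $d$ is an integer with $1\leq d\leq\lceil\log n\rceil$,
and every round consists of $n^{O(d)}$ queries. All implied constants are
absolute. Put
\[
m=\lceil n^{1/d}\rceil,\qquad \gamma=\frac1{2dm^2},\qquad
\Lambda=\frac{2(d+1)}{\gamma}=O(d^2n^{2/d}).
\]
Assign to the elements $e\in E$ distinct points $q_e$ of the grid
$\frac1{m\sqrt d}\{0,\dots,m-1\}^d$, and lift them to the unit vectors
$a_e=\bigl(q_e,\sqrt{1-\|q_e\|_2^2}\,\bigr)\in\RR^{d+1}$. Then
\begin{equation}
\label{eq:separation}
1-\langle a_e,a_f\rangle=\tfrac12\|a_e-a_f\|_2^2\geq\gamma
\qquad(e\neq f).
\end{equation}
For $\omega\in\RR^{d+1}$, let $A\omega\in\RR^E$ have the coordinates
$\langle a_e,\omega\rangle$. Let $\omega$ be uniformly distributed in the
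unit ball. Then $\|A\omega\|_\infty\leq1$ and $\EE\,A\omega=0$. Since the
$a_e$ are distinct, $u+\sigma A\omega$ is almost surely generic for any
$u\in\RR^E$ and $\sigma>0$.

\begin{definition}
For a matroid $M$ and a \emph{scale} $\sigma>0$, set
\[
h^\sigma(u)=\EE\,h(u+\sigma A\omega),\qquad
g^\sigma(u)=\EE\,\one_{B(u+\sigma A\omega)}\in P(M).
\]
\end{definition}

\begin{lemma}
\label{lem:basic}
The function $h^\sigma$ is convex and differentiable, with
gradient~$g^\sigma$. Moreover,
\begin{gather}
\label{eq:sandwich}
h(u)\leq h^\sigma(u)\leq h(u)+\sigma r,\\
\label{eq:gap}
\langle u,g^\sigma(u)\rangle\geq h(u)-2\sigma r .
\end{gather}
The vector $g^\sigma(u)$ is determined by one round of at most
$n^{2d+3}$ rank queries.
\end{lemma}

\begin{proof}
The function $h$ is convex and Lipschitz, and its gradient at a generic
point $u$ is $\one_{B(u)}$. So the first statement follows by dominated
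convergence. The left inequality in (\ref{eq:sandwich}) is Jensen's. The
perturbation changes the weight of any base by at most $\sigma r$, which
gives the right inequality and~(\ref{eq:gap}).

The ordering of the coordinates of $u+\sigma A\omega$ is constant on each
region of a known arrangement of $\binom n2$ hyperplanes in~$\RR^{d+1}$.
There are at most $\bigl(\binom n2+1\bigr)^{d+1}\leq n^{2d+2}$ regions.
Find the greedy base for all of them at once, and average according to
the volumes of their intersections with the ball.
\end{proof}

\begin{proposition}
\label{prop:lipschitz}
For all $u,u'\in\RR^E$, we have
\[
\|g^\sigma(u)-g^\sigma(u')\|_2\leq\frac\Lambda\sigma\,\|u-u'\|_2 .
\]
\end{proposition}

\begin{proof}
We first take $u'=u+t\one_e$ with $t>0$. The point is that raising the
weight of $e$ helps $e$ no more than a small shift of~$\omega$ does. Let
$s=t/(\sigma\gamma)$. By (\ref{eq:separation}), replacing $\omega$ by
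$\omega+sa_e$ raises the coordinate $e$ of $u+\sigma A\omega$ by at least
$t$ relative to every other coordinate. Lemma~\ref{lem:monotone} thus
shows that, almost surely,
\[
e\in B(u'+\sigma A\omega)\ \Longrightarrow\
e\in B\bigl(u+\sigma A(\omega+sa_e)\bigr).
\]
For any measurable $Y\subset\RR^{d+1}$,
\[
\Pr(\omega+sa_e\in Y)\leq\Pr(\omega\in Y)+\Pr(\|\omega\|_2>1-s)
\leq\Pr(\omega\in Y)+(d+1)s .
\]
So the coordinate $e$ of $g^\sigma(u')-g^\sigma(u)$ is at most $(d+1)s$.
The other coordinates are nonpositive, again by
Lemma~\ref{lem:monotone}, and the sum of all coordinates is zero.
Therefore
\begin{equation}
\label{eq:l1}
\|g^\sigma(u+t\one_e)-g^\sigma(u)\|_1\leq2(d+1)s=\Lambda t/\sigma .
\end{equation}
In particular, $g^\sigma$ is continuous.

Now convolve $h^\sigma$ with a smooth probability density of compact
support. The gradient of the convolution still satisfies~(\ref{eq:l1}).
Hence its Hessian is a symmetric matrix all of whose columns have
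$\ell_1$-norm at most $\Lambda/\sigma$. The eigenvalues of such a matrix
are at most $\Lambda/\sigma$ in absolute value. This proves the desired
inequality for the convolution, and it remains to shrink the support of
the density to the origin.
\end{proof}

\section{Splitting the weights}
\label{sec:splitting}

Consider two matroids $N_1$ and $N_2$, with the associated functions
$h_i$, $h_i^\sigma$, and~$g_i^\sigma$. Fix a tolerance $\Delta\geq1$, and
put
\[
\tau=\Bigl(1+\frac{\sqrt{\Lambda nr}}{\Delta}\Bigr)\log n .
\]

\begin{definition}
A triple $(u_1,u_2,b)$ of vectors in $\RR^E$ is
\emph{$\sigma$-admissible} if there exist $p_i\in P(N_i)$ such that
$p_1-p_2=b$ and $\langle u_i,p_i\rangle\geq h_i(u_i)-4\sigma r$ for
$i=1,2$.
\end{definition}

The points $p_i$ in this definition need not be known. The next lemma
halves the scale at the price of a small change in~$b$. Neither this
price nor the number of rounds depends on~$\sigma$.

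\begin{lemma}
\label{lem:halve}
Given a $\sigma$-admissible triple $(u_1,u_2,b)$, one can find in
$O(\tau)$ rounds of rank queries vectors $u_1',u_2'$ with
$u_1'+u_2'=u_1+u_2$, together with the points $p_i'=g_i^\sigma(u_i')$,
so that
\[
\|p_1'-p_2'-b\|_1\leq\Delta .
\]
The triple $(u_1',u_2',p_1'-p_2')$ is $\sigma/2$-admissible.
\end{lemma}

\begin{proof}
Let $\mu=\Delta^2/(80\sigma nr)$, and consider the function
\[
\Phi(x)=h_1^\sigma(u_1+x)+h_2^\sigma(u_2-x)-\langle b,x\rangle
+\tfrac\mu2\|x\|_2^2 .
\]
Its gradient is $G(x)+\mu x$, where
\[
G(x)=g_1^\sigma(u_1+x)-g_2^\sigma(u_2-x)-b ;
\]
it can be evaluated in one round. By Proposition~\ref{prop:lipschitz},
Theorem~\ref{th:nesterov} applies with $L=\mu+2\Lambda/\sigma$, that is,
with
\[
\kappa=1+160\,\Lambda nr/\Delta^2 .
\]
Since $\log(\kappa+1)=O(\log n)$, we obtain a point $x$ satisfying
(\ref{eq:distance}) in $O(\tau)$ rounds.

To bound the minimizer $x^*$, take $p_1$ and $p_2$ as in the definition
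of admissibility. Using both halves of (\ref{eq:sandwich}), we get
\begin{align*}
\Phi(x^*)-\tfrac\mu2\|x^*\|_2^2
&\geq\langle u_1+x^*,p_1\rangle+\langle u_2-x^*,p_2\rangle
-\langle b,x^*\rangle\\
&=\langle u_1,p_1\rangle+\langle u_2,p_2\rangle\\
&\geq h_1(u_1)+h_2(u_2)-8\sigma r\ \geq\ \Phi(0)-10\sigma r .
\end{align*}
As $\Phi(x^*)\leq\Phi(0)$, it follows that $\mu\|x^*\|_2^2\leq20\sigma r$,
or equivalently $\mu\|x^*\|_2\leq\Delta/(2\sqrt n)$. The map $G$ is
$L$-Lipschitz, and $G(x^*)=-\mu x^*$. Hence
\[
\|G(x)\|_2\leq\mu\|x^*\|_2+L\|x-x^*\|_2\leq2\mu\|x^*\|_2
\leq\Delta/\sqrt n ,
\]
and $\|G(x)\|_1\leq\Delta$. We set $u_1'=u_1+x$ and $u_2'=u_2-x$, and
compute the $p_i'$ in one more round. The last assertion follows
from~(\ref{eq:gap}).
\end{proof}

Once the scale is small enough, the averaged bases lie exactly on faces
that can be read off from the weights.

\begin{proposition}
\label{prop:split}
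Suppose we are given a vector $b$ that is a difference of a point of
$P(N_1)$ and a point of $P(N_2)$, and a vector $c\in\ZZ^E$ with
$\|c\|_\infty\leq C$, where $C\geq1$. In $O(\tau\log(nC))$ rounds of rank
queries, one can find $v_i\in\RR^E$ and $p_i\in P(N_i^{v_i})$ such that
\begin{gather}
\label{eq:sum}
\|v_1+v_2-c\|_1\leq1/2,\\
\label{eq:drift}
\|p_1-p_2-b\|_1=O(\Delta\log(nC)).
\end{gather}
\end{proposition}

\begin{proof}
The triple $(c,0,b)$ is $C$-admissible. Apply Lemma~\ref{lem:halve} at
the scales $C,C/2,C/4,\dots$, ending with the first scale
$\sigma\leq1/(8n^2)$. This takes $O(\log(nC))$ steps. It produces
$u_1,u_2$ with $u_1+u_2=c$, and points $p_i=g_i^\sigma(u_i)$
satisfying~(\ref{eq:drift}).

Sort the coordinates of $u_i$, and cut the list wherever two consecutive
values differ by more than~$2\sigma$. Define $v_i$ by replacing each value
with the smallest one in its piece. Then
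$\|u_i-v_i\|_\infty\leq2\sigma n$, so the left-hand side of
(\ref{eq:sum}) is at most $4\sigma n^2\leq1/2$.

If $v_i(e)>v_i(f)$, then $u_i(e)-u_i(f)>2\sigma$, and no perturbation
$\sigma A\omega$ can reverse the order of $e$ and~$f$. Thus each base
$B(u_i+\sigma A\omega)$ of $N_i$ is produced by the greedy algorithm for
the weights $v_i$, with some way of breaking ties. All these bases are
$v_i$-optimal, and so is their average: $p_i\in P(N_i^{v_i})$.
\end{proof}

\section{Rounding}
\label{sec:rounding}

\begin{definition}
The \emph{block graph} $\Gamma$ of two decompositions $(N_1,\Pi_1)$ and
$(N_2,\Pi_2)$ is the bipartite multigraph with vertex classes $\Pi_1$ and
$\Pi_2$ and edge set~$E$, in which $e$ joins the two blocks containing it.
\end{definition}

Two parallel edges count as a cycle of length~$2$. For a cycle
$D\subset E$, let $z_D$ be a vector that alternates between $1$ and $-1$
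along $D$ and vanishes elsewhere. Up to sign, it is the only
$\pm1$-labelling of $D$ whose sum over every block is zero.

\begin{lemma}[cf.~\cite{FGT}]
\label{lem:cycles}
Let $\ell\in\{1,2,4,\dots\}$, and suppose that $\Gamma$ has no cycle of
length at most~$\ell$. Then there is $c\in\ZZ^E$ with
$\|c\|_\infty\leq16n^4$ such that $\langle c,z_D\rangle\neq0$ for every
cycle $D$ of length at most~$2\ell$.
\end{lemma}

\begin{proof}
There are at most $16n^4$ such cycles. This is clear for $\ell=1$. For
$\ell\geq2$, cut the cycle into four paths of length at most $\ell/2$.
Each of them is determined by its endpoints, since two different paths of
this kind would contain a cycle of length at most~$\ell$. As $\Gamma$ has
at most $2n$ vertices, the claim follows.

Now choose the coordinates of $c$ one at a time from
$\{0,1,\dots,16n^4\}$. Each cycle forbids at most one value, at the moment
when its last edge is treated.
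\end{proof}

\begin{lemma}
\label{lem:girth}
With $\Gamma$, $\ell$, and $c$ as in Lemma~\ref{lem:cycles}, let $v_1$ and
$v_2$ satisfy~\emph{(\ref{eq:sum})}. Then the block graph $\Gamma'$ of the
decompositions $(N_i^{v_i},\Pi_i^{v_i})$ has no cycle of length at
most~$2\ell$.
\end{lemma}

\begin{proof}
Suppose $D$ is such a cycle, with alternating vector~$z$. The sum of $z$
over each new block is zero, and $v_i$ is constant on the blocks of
$\Pi_i^{v_i}$. Hence $\langle v_i,z\rangle=0$, and (\ref{eq:sum}) forces
the integer $\langle c,z\rangle$ to vanish.

The sum of $z$ over each old block is zero as well. So $D$ has even degree
at every vertex of~$\Gamma$, and is an edge-disjoint union of cycles
of~$\Gamma$. These have length greater than~$\ell$, so there is only one
of them. Then $z=\pm z_D$ in~$\Gamma$, contrary to the choice of~$c$.
\end{proof}

In a forest, an error made on one edge can affect all the edges above it,
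so the points $p_i$ need not be close to integral ones. We get around this
by means of the heavy path decomposition of Sleator and Tarjan~\cite{ST}:
the light edges are rounded, and the problem on the heavy edges is solved
exactly.

\begin{lemma}
\label{lem:forest}
Suppose that the block graph of $(N_1,\Pi_1)$ and $(N_2,\Pi_2)$ is a
forest. Given $p_i\in P(N_i)$ with $\|p_1-p_2\|_1\leq\beta$, one can find
in two rounds of rank queries bases $B_i$ of $N_i$ such that
\[
|B_1-B_2|\leq6\beta(1+\log n).
\]
\end{lemma}

\begin{proof}
Write $b=p_1-p_2$ and $\eta=\beta(1+\log n)$, and let $\rho_i$ be the rank
function of~$N_i$. Root every tree. For an edge~$e$, let $T_e$ consist of
$e$ and all the edges below it, and put
$\varepsilon_e=\sum_{f\in T_e}|b(f)|$.

Let $U$ be the set of vertices below $e$, its lower endpoint included.
Since $p_i(X)=\rho_i(X)$ for $X\in\Pi_i$, the number
\[
\sum_{X\in U\cap\Pi_1}p_1(X)-\sum_{X\in U\cap\Pi_2}p_2(X)
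\]
is an integer. It equals either $b(T_e-e)+p_1(e)$ or $b(T_e-e)-p_2(e)$,
according to the class of the lower endpoint. Hence $p_1(e)$ and $p_2(e)$
are both within $\varepsilon_e$ of one and the same integer~$y_e$. As they
lie in $[0,1]$, we may take $y_e\in\{0,1\}$.

At each vertex that has downward edges, declare \emph{heavy} one such edge
$e$ with the largest $|T_e|$. The remaining edges are \emph{light}. If $e$
is light and $e'$ lies above it, then $|T_{e'}|>2|T_e|$. So any given edge
belongs to $T_e$ for at most $1+\log n$ light edges~$e$, and the sum of
$\varepsilon_e$ over the light edges is at most~$\eta$. Let $H$ be the set
of heavy edges, and $J$ the set of light edges with $y_e=1$. We obtain
\begin{equation}
\label{eq:light}
\rho_i(J)\geq p_i(J)\geq|J|-\eta,\qquad p_1(H)\geq r-|J|-\eta .
\end{equation}

Each block contains at most two heavy edges. Thus $(N_i/J)|H$ is a direct
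sum of matroids with at most two elements each. It is completely
determined by the values $\rho_i(J\cup Y)$ with $Y\subset H$ and
$|Y|\leq2$, which we ask for in the first round. Let $K\subset H$ be a
largest common independent set of these two matroids. By
(\ref{eq:edmonds}) and (\ref{eq:light}), for some $S\subset H$ we have
\begin{align*}
|K|&=\rho_1(J\cup S)-\rho_1(J)+\rho_2(J\cup(H-S))-\rho_2(J)\\
&\geq p_1(J\cup S)+p_2(J\cup(H-S))-2|J|\\
&\geq p_1(S)+p_2(H-S)-2\eta\\
&\geq p_1(H)-\beta-2\eta\ \geq\ r-|J|-4\eta .
\end{align*}

In the second round, find the greedy base $B_i$ of $N_i$ for an ordering
that lists $J$ first and $K$ next. It contains $\rho_i(J)\geq|J|-\eta$
elements of $J$, and all of~$K$. Therefore
$|B_1\cap B_2|\geq|K|+|J|-2\eta\geq r-6\eta$.
\end{proof}

Here is our answer to Problem~\ref{problem:rounding}.

\begin{theorem}
\label{th:rounding}
Given $p_i\in P(M_i)$ with $\|p_1-p_2\|_1\leq\beta$, and any
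$\Delta\geq1$, one can deterministically find in $O(\tau\log^2n)$ rounds
of rank queries bases $B_i$ of $M_i$ such that
\[
|B_1-B_2|=O\bigl((\beta+\Delta\log^2n)\log n\bigr).
\]
\end{theorem}

\begin{proof}
We maintain decompositions $(N_i,\Pi_i)$ of $M_i$ and points
$p_i\in P(N_i)$, starting with the trivial decompositions. Their block
graph has no cycle of length~$1$. For $\ell=1,2,4,\dots$, choose $c$ by
Lemma~\ref{lem:cycles}, apply Proposition~\ref{prop:split} with
$b=p_1-p_2$, and pass to the decompositions $(N_i^{v_i},\Pi_i^{v_i})$ and
the new points~$p_i$. Each stage takes $O(\tau\log n)$ rounds and
increases $\|p_1-p_2\|_1$ by $O(\Delta\log n)$. By Lemma~\ref{lem:girth},
after $\lceil\log n\rceil$ stages the block graph has no cycle of length at
most~$n$. It has only $n$ edges, so it is a forest, and
Lemma~\ref{lem:forest} applies.
\end{proof}

\section{The intersection algorithm}
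\label{sec:algorithm}

\begin{algorithm}
\label{alg:main}
~\\
\begin{tabular}{ll}
\emph{Input:} & matroids $M_1,M_2$ of rank $r$ with a common base;
weights $w$; $\Delta\geq1$.\\
\emph{Output:} & a common base of maximum weight.
\end{tabular}
\begin{enumerate}
\item Apply Proposition~\ref{prop:split} to $M_1,M_2$ with $b=0$ and
$c=w$, obtaining $v_i$ and $p_i\in P(M_i^{v_i})$.
\item Apply Theorem~\ref{th:rounding} to the matroids $M_i^{v_i}$ and the
points~$p_i$, obtaining $v_i$-optimal bases $B_i$ of~$M_i$.
\item While $B_1\neq B_2$, update $v_i$ and $B_i$ by
Lemma~\ref{lem:augment}. Return~$B_1$.
\end{enumerate}
\end{algorithm}

Let us write $\lambda=\log^2n+\log W$.

\begin{proposition}
\label{prop:algorithm}
Algorithm~\ref{alg:main} is correct. Steps \emph{(1)} and \emph{(2)} take
$O(\tau\lambda)$ rounds of rank queries, and step \emph{(3)} takes
$O(\Delta\lambda\log n)$ rounds of independence queries.
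\end{proposition}

\begin{proof}
The choice $b=0$ is legitimate because a common base exists. After
step~(1), we have $\|p_1-p_2\|_1=O(\Delta\log(nW))$. Queries to
$M_i^{v_i}$ are simulated as in Section~\ref{sec:faces}. After step~(2),
we have $|B_1-B_2|=O(\Delta\lambda\log n)$. This gives the bounds on the
number of rounds.

The output $B$ is $v_i$-optimal in $M_i$ for both $i$, so it maximizes
$v_1+v_2$ among common bases. Step~(3) does not change this sum. By
(\ref{eq:sum}), any common base $B'$ therefore satisfies
$w(B')-w(B)\leq1/2$. The weights being integers, $B$ is optimal.
\end{proof}

We now return to arbitrary matroids, as in Problem~\ref{problem:main}.

\begin{theorem}
\label{th:main}
Let $M_1$ and $M_2$ be matroids on $n$ elements whose largest common
independent set has size $r\geq1$, and let the weights be integers of
absolute value at most~$W$. For every integer $d$ with
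$1\leq d\leq\lceil\log n\rceil$, a common independent set of maximum
weight can be found deterministically, with $n^{O(d)}$ queries per round,
in
\begin{equation}
\label{eq:rank}
O\bigl(\sqrt d\;n^{1/(2d)}\,(nr)^{1/4}\,\lambda\log n\bigr)
\end{equation}
rounds of rank queries, or in
\begin{equation}
\label{eq:indep}
O\bigl(\sqrt d\;n^{1/(2d)}\,n^{1/4}r^{1/2}\,\lambda\log^2n\bigr)
\end{equation}
rounds of independence queries. The value of $r$ need not be known in
advance.
\end{theorem}

\begin{proof}
We first find a common base of maximum weight when both matroids have rank
$r$. By Proposition~\ref{prop:algorithm}, this takes
\[
O\bigl((\sqrt{\Lambda nr}/\Delta+\Delta)\,\lambda\log n\bigr)
\]
rounds of rank queries. The choice $\Delta=(\Lambda nr)^{1/4}$
gives~(\ref{eq:rank}).

For independence queries, we use the algorithm of Karp, Upfal, and
Wigderson \cite{KUW}, in the form given in \cite[Lemma~2.2]{BT}. It
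deterministically finds a base of a matroid of rank at most $r$ on at most
$n$ elements in $O(\sqrt r\log n)$ rounds of polynomially many independence
queries. Applied in parallel to restrictions of the~$M_i$, it simulates one
round of rank queries. Step~(3) needs no simulation, so the total is
\[
O\bigl((\sqrt r+r\sqrt{\Lambda n}/\Delta+\Delta)\,\lambda\log^2n\bigr).
\]
The choice $\Delta=(\Lambda n)^{1/4}\sqrt r$ gives~(\ref{eq:indep}).

In the general case, let $t(k)$ denote the bound just obtained for
rank~$k$, with its constant made explicit. For all $k=1,\dots,n$ in
parallel, run the algorithm for rank $k$ on the truncations of $M_1$ and
$M_2$, whose rank functions are $\min(k,\rho_i)$. Abandon the run if it
exceeds $t(k)$ rounds or its allowance of queries, or if one of its steps
is undefined. Otherwise, check in one more round that its output is a
common independent set of size~$k$.

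For $k\leq r$, the truncations have rank $k$ and a common base, so the run
returns a heaviest common independent set of size~$k$. For $k>r$, it cannot
succeed. Hence after at most $t(r+1)+1=O(t(r))$ rounds we know $r$ and the
outputs for all $k\leq r$. The heaviest of these and the empty set is the
answer.
\end{proof}

Taking for $d$ a large constant, or $d=\lceil\log n\rceil$, we arrive at
the bounds announced in~(\ref{eq:new}).

\begin{corollary}
\label{cor:main}
For every fixed $\delta>0$, weighted matroid intersection can be solved
deterministically, with polynomially many queries per round, in
$O(n^\delta(nr)^{1/4}\log 2W)$ rounds of rank queries, or in
$O(n^{1/4+\delta}r^{1/2}\log 2W)$ rounds of independence queries. Here the
constants depend on~$\delta$. In particular, a largest common independent
set can be found in $O(n^{1/2+\delta})$ and $O(n^{3/4+\delta})$ rounds,
respectively. If $n^{O(\log n)}$ queries per round are allowed, then
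$n^\delta$ can be replaced by a power of $\log n$ throughout.
\end{corollary}

\end{document}
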